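# A short proof of Marvan's correspondence between concordant Chebyshev nets and pairs of pseudospherical surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marvan proved that concordant Chebyshev nets correspond to pairs of pseudospherical surfaces of equal curvature matched by their normals. We derive both directions from one observation: a surface $f$ with unit normal $n$ has curvature $-\kappa^2$ exactly when the forms $df\pm\kappa^{-1}n\times dn$ have rank one. The proof uses only vector algebra and the Poincaré lemma. It also gives explicit Chebyshev coordinates on the middle surface, and it replaces the genericity hypothesis by a necessary and sufficient condition.

## 1. The theorem

As in [5], everything is smooth and local. Maps are defined on an open disc $U$. A map $f\colon U\to\mathbb R^3$ *has normal* $n\colon U\to S^2$ if $n\cdot df=0$. If $f$ is an immersion, its Gauss curvature $K$ is given in any coordinates $p,q$ by
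$$n_p\times n_q=K\,f_p\times f_q .$$
A direction $X$ is *asymptotic* if $df(X)\cdot dn(X)=0$. The *geodesic torsion* of a direction $X$ is $df(X)\cdot(n\times dn(X))/|df(X)|^2$.

A *net* on an immersion $r$ is an ordered pair of transversal line fields. It is a *Chebyshev net* if it is locally spanned by $\partial_x,\partial_y$ for coordinates with $|r_x|=|r_y|=1$, called *Chebyshev coordinates*. Its *Schief curvature* ([7], [5, (3.1)]) is
$$\sigma=\frac{r_{xy}\cdot(r_x\times r_y)}{|r_x\times r_y|^2}.$$
The net is *concordant* if $K$ is a constant multiple of $\sigma$. We fix $\kappa\ne0$ and write this condition as
$$K+\kappa\sigma=0 .$$
This is the sign used in the computations of [5]. The statements there read $K=\kappa\sigma$, which amounts to replacing $\kappa$ by $-\kappa$.

Given $n$, define the $\mathbb R^3$-valued one-form
$$\nu=\kappa^{-1}\,n\times dn .$$

**Theorem A (from a net to a pair).** *Let $r(x,y)$ be an immersion in Chebyshev coordinates, with normal $n$ and $K+\kappa\sigma=0$. Then there are maps $r^+,r^-$, unique up to opposite translations, such that $r=\frac12(r^++r^-)$ and*
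$$dr^+=2r_y\,dy+\nu,\qquad dr^-=2r_x\,dx-\nu. \tag{1}$$
*Both have normal $n$. They are immersions exactly where $\sigma\neq0$, and there they have Gauss curvature $-\kappa^2$. The direction $\partial_x$ is asymptotic for $r^+$, and $\partial_y$ is asymptotic for $r^-$.*

An immersion $f$ of curvature $-\kappa^2$ has two asymptotic line fields $L_f^+$ and $L_f^-$, of geodesic torsion $\kappa$ and $-\kappa$ respectively. They form a Chebyshev net. These classical facts are reproved in the Lemma below.

**Theorem B (from a pair to two nets).** *Let $f,g$ be immersions of Gauss curvature $-\kappa^2$ with a common normal $n$, and let $r=\frac12(f+g)$ be their middle surface.*

1. *The map $r$ is an immersion exactly where*
$$L_f^-\neq L_g^+\quad\text{and}\quad L_f^+\ne L_g^- . \tag{2}$$
2. *Where (2) holds, $(L_g^+,L_f^-)$ and $(L_f^+,L_g^-)$ are Chebyshev nets on $r$ satisfying $K+\kappa\sigma=0$.*
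3. *If $(u,v)$ and $(u',v')$ are Chebyshev coordinates for $(L_f^+,L_f^-)$ on $f$ and for $(L_g^+,L_g^-)$ on $g$, then $(u,v')$ and $(u',v)$ are Chebyshev coordinates for these two nets on $r$.*

### Previous work

Krasil'shchik and Marvan [3] found an integrable class of Chebyshev parametrisations that contains the concordant ones. The correspondence itself is due to Marvan [5].

Theorem A is [5, Theorem 8.2]. Remark 1 below checks that $r^\pm$ are the surfaces defined there. Part 2 of Theorem B is [5, Theorem 9.3], which assumes that *no* asymptotic direction of $f$ is asymptotic for $g$. That assumption implies (2), and it makes the two nets distinct.

The proofs in [5] are the only ones I know of.

- The proof of Theorem 8.2 obtains a vector conservation law from the Gauss–Weingarten and Gauss–Mainardi–Codazzi systems. It then computes all twelve coefficients of the fundamental forms of $r^\pm$.
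- The proof of Theorem 9.3 is a separate and longer argument. It diagonalises $dg\circ df^{-1}$ to obtain Peterson's conjugate coordinates, solves for the asymptotic directions, and computes both fundamental forms of four candidate nets. It ends with a direct verification that two connection coefficients vanish modulo the Codazzi and Margulies equations.

### What is new

The main contribution is the proof in Sections 2 and 3. It treats both directions with the same identities. It needs no Christoffel symbols, Gauss–Codazzi equations or Peterson coordinates, and it uses no result of [5].

Parts 1 and 3 of Theorem B come out of the same argument. Part 1 gives the sharp hypothesis. Part 3 supplies Chebyshev parametrisations, whereas the construction in [5] is said there to yield only the nets.

The Lemma is classical in content. It combines Dini's theorem [2], the Beltrami–Enneper theorem and Lelieuvre's formulas [4]; see [1, §1] or [6] for modern accounts. Marvan records Lelieuvre's formulas at the end of [5, §8] and in a corollary, but does not use them to prove either theorem. The new step is to write them as two identities between one-forms, and to add one identity for $f$ to the opposite identity for $g$.

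## 2. Three identities and a lemma

**First identity.** If $f$ has normal $n$ and $\theta=df\pm\nu$, then
$$\theta(\partial_p)\times\theta(\partial_q)=f_p\times f_q+\kappa^{-2}\,n_p\times n_q. \tag{3}$$
Indeed, $w\mapsto n\times w$ is a rotation of the plane $n^\perp$, so $(n\times n_p)\times(n\times n_q)=n_p\times n_q$. The mixed terms are $\pm\kappa^{-1}$ times
$$f_p\times(n\times n_q)-f_q\times(n\times n_p)=(f_p\cdot n_q-f_q\cdot n_p)\,n .$$
This vanishes because both scalar products equal $-f_{pq}\cdot n$.

**Second identity.** Since $(n\times n_q)_p-(n\times n_p)_q=2\,n_p\times n_q$, we have
$$d\nu=2\kappa^{-1}\,n_p\times n_q\;dp\wedge dq. \tag{4}$$
In particular, $d\nu$ is parallel to $n$.

**Third identity.** Let $r(x,y)$ be an immersion in Chebyshev coordinates, with normal $n$. Differentiating $|r_x|^2=|r_y|^2=1$ shows that $r_{xy}$ is orthogonal to $r_x$ and $r_y$. Hence $r_{xy}=\sigma\,r_x\times r_y$. Together with (4) and $n_x\times n_y=K\,r_x\times r_y$, this gives
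$$d(2r_x\,dx-\nu)=-2\kappa^{-1}(K+\kappa\sigma)\;r_x\times r_y\;dx\wedge dy. \tag{5}$$
So $K+\kappa\sigma=0$ if and only if $2r_x\,dx-\nu$ is closed.

**Lemma.** *Let $f$ be an immersion with normal $n$ and curvature $-\kappa^2$. Then there are local coordinates $u,v$ such that $a=f_u$ and $b=f_v$ are unit vectors and*
$$df+\nu=2a\,du,\qquad df-\nu=2b\,dv. \tag{6}$$
*The directions $\partial_u$ and $\partial_v$ are asymptotic, with geodesic torsions $\kappa$ and $-\kappa$.*

*Proof.* By (3), each of the forms $df\pm\nu$ has rank at most one. Their sum $2\,df$ has rank two, so each has rank exactly one everywhere.

We may therefore write $df+\nu=2a\,\alpha$, with a smooth unit vector field $a\perp n$ and a scalar one-form $\alpha$. Apply $d$ and take the scalar product with $a$:
$$a\cdot d\nu=2(a\cdot da)\wedge\alpha+2\,d\alpha .$$
The left side vanishes by (4), and $a\cdot da=0$ because $|a|=1$. So $d\alpha=0$, and $\alpha=du$ for some function $u$. In the same way, $df-\nu=2b\,dv$ with $|b|=1$.

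Adding and subtracting gives
$$df=a\,du+b\,dv,\qquad \nu=a\,du-b\,dv. \tag{7}$$
Since $df$ has rank two, $u,v$ are local coordinates, with $f_u=a$ and $f_v=b$. The second equation now reads $n\times n_u=\kappa f_u$ and $n\times n_v=-\kappa f_v$. Hence $f_u\cdot n_u=f_v\cdot n_v=0$, and the geodesic torsions are $\kappa$ and $-\kappa$. ∎

Chebyshev coordinates of a given net are unique up to signs and additive constants. In Theorem B we may therefore use those of the Lemma.

## 3. Proofs of the theorems

**Proof of Theorem A.** By (5), the form $2r_x\,dx-\nu$ is closed. Let $r^-$ be a primitive and put $r^+=2r-r^-$. This gives (1), with the stated uniqueness. Both forms in (1) take values in $n^\perp$, so $r^\pm$ have normal $n$.

By (1), the forms $dr^\pm\mp\nu$ have rank one. So (3) gives
$$r^\pm_x\times r^\pm_y=-\kappa^{-2}\,n_x\times n_y=-\kappa^{-2}K\;r_x\times r_y=\frac{\sigma}{\kappa}\;r_x\times r_y .$$
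Thus $r^\pm$ are immersions exactly where $\sigma\ne0$. There, the first equality says that their curvature is $-\kappa^2$.

Finally, $r^+_x=\kappa^{-1}n\times n_x$ is orthogonal to $n_x$, and $r^-_y=-\kappa^{-1}n\times n_y$ is orthogonal to $n_y$. So $\partial_x$ is asymptotic for $r^+$ and $\partial_y$ is asymptotic for $r^-$. ∎

**Proof of Theorem B.** The two surfaces have the same normal, and hence the same form $\nu$. Apply the Lemma to both, using primes for $g$:
$$df+\nu=2a\,du,\qquad dg-\nu=2b'\,dv' .$$
Adding these equations cancels $\nu$:
$$\boxed{\,dr=a\,du+b'\,dv',\qquad |a|=|b'|=1.\,} \tag{8}$$

*Regularity.* By (8), $dr$ has rank two exactly when $du\wedge dv'\neq0$ and $a\times b'\ne0$. Since $\ker du=L_f^-$ and $\ker dv'=L_g^+$, the first condition means $L_f^-\ne L_g^+$. By (7), applied to $f$ and to $g$, the map $\nu$ is injective and sends $L_f^+$ onto $\mathbb Ra$ and $L_g^-$ onto $\mathbb Rb'$. So the second condition means $L_f^+\neq L_g^-$. This proves part 1.

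*The Chebyshev property.* Where (2) holds, $(x,y)=(u,v')$ are local coordinates. By (8), $r_x=a$ and $r_y=b'$ are unit vectors, so these are Chebyshev coordinates. The field $\partial_x$ spans $\ker dv'=L_g^+$, and $\partial_y$ spans $\ker du=L_f^-$.

*Concordance.* The immersion $r$ has normal $n$, and $2r_x\,dx-\nu=2a\,du-\nu=df$ is closed. By (5), $K+\kappa\sigma=0$.

This proves parts 2 and 3 for the first net. Exchanging $f$ and $g$ proves them for the second. ∎

## 4. Remarks

**1. The maps $r^\pm$ are Marvan's associated surfaces.** Write $r^\pm=r\pm m/\kappa$. Then (1) says
$$dm=n\times dn-\kappa r_x\,dx+\kappa r_y\,dy .$$
Put $W=|r_x\times r_y|$, $n=(r_x\times r_y)/W$ and $h_{ij}=\mathrm{II}_{ij}/W$. Expanding the double cross products gives
$$n\times n_x=h_{12}r_x-h_{11}r_y,\qquad n\times n_y=h_{22}r_x-h_{12}r_y.$$
Hence
$$m_x=(h_{12}-\kappa)r_x-h_{11}r_y,\qquad m_y=h_{22}r_x+(\kappa-h_{12})r_y ,$$
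which is the definition in [5, (8.1)–(8.2)].

**2. The two constructions are mutually inverse.** Start from a net as in Theorem A with $\sigma\neq0$, and put $(f,g)=(r^-,r^+)$. Comparing (1) with (6) gives $L_f^-=\ker dx$ and $L_g^+=\ker dy$. So the first net of Theorem B is the original net.

Conversely, start from a pair $(f,g)$ satisfying (2). The two equations added to obtain (8) are exactly (1) for its first net, with $r^-=f$ and $r^+=g$.

Thus, locally, Chebyshev nets with $K=-\kappa\sigma\ne0$ correspond bijectively to ordered pairs $(f,g)$ as in Theorem B that satisfy (2), modulo $(f,g)\sim(f+c,g-c)$ for $c\in\mathbb R^3$.

**3. The other two mixed pairings are not concordant.** This is also observed in [5], and it has a one-line proof. If $X\in L_f^\pm$ and $Y\in L_g^\pm$ with the same sign, then (7) and the symmetry of the second fundamental form give
$$2\,dr(X)\cdot dn(Y)=df(X)\cdot dn(Y)+dg(Y)\cdot dn(X)=\pm\bigl(\nu(X)\cdot dn(Y)+\nu(Y)\cdot dn(X)\bigr)=0 .$$
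So wherever such a pair forms a net on $r$, it has $\sigma=0$. But $K\neq0$, because $n$ is an immersion.

**4. No assumption on eigenvalues is needed.** Peterson's coordinates, used in [5], are real only if $dg\circ df^{-1}$ has real eigenvalues. The hypothesis of [5, Theorem 9.3] does not guarantee this.

For example, take a point of a pseudosphere where the shape operator is $A=\operatorname{diag}(\kappa,-\kappa)$. Obtain the second surface by the rotation $R$ through an angle $t\in(0,\pi/2)$ about the normal line at that point. The four asymptotic directions there are distinct, but
$$dg\circ df^{-1}=(RAR^{-1})^{-1}A=R^2$$
has eigenvalues $e^{\pm2it}$. The proof in Section 3 covers this case without change.

## References

1. F. Burstall, *Notes on transformations in integrable geometry*, arXiv:1511.04216.
2. U. Dini, Sopra alcune formole generali della teoria delle superficie, e loro applicazioni, *Ann. Mat. Pura Appl.* **4** (1870), 175–206.
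3. J. Krasil'shchik and M. Marvan, Coverings and integrability of the Gauss–Mainardi–Codazzi equations, *Acta Appl. Math.* **56** (1999), 217–230.
4. M. Lelieuvre, Sur les lignes asymptotiques et leur représentation sphérique, *Bull. Sci. Math.* **12** (1888), 126–128.
5. M. Marvan, On integrable nets in general and concordant Chebyshev nets in particular, *SIGMA* **21** (2025), 029, 34 pp.; arXiv:2403.12626.
6. C. Rogers and W. K. Schief, *Bäcklund and Darboux Transformations: Geometry and Modern Applications in Soliton Theory*, Cambridge University Press, 2002.
7. W. K. Schief, Discrete Chebyshev nets and a universal permutability theorem, *J. Phys. A* **40** (2007), 4775–4801.
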